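\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\G}{G_{n,k,b}}
\newcommand{\GF}{G_{n,\F,b}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{The exact bandwidth of graphs resulting from the edge clique covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be the graph on the $k$-subsets of $\{0,\dots,n\}$ that fit into an interval of length $b$, two sets being adjacent if their union also fits into such an interval. Engel and Hanisch found the bandwidth of $\G$ for very large and for very small $b$. For $b\sim\beta n$ they obtained its asymptotic value for some $\beta$ and two bounds for the remaining $\beta$, and they conjectured that the upper bound is sharp. We give a closed formula for the bandwidth that is valid for all $n$, $k$ and $b$. It shows that the conjecture fails for every $k\ge2$ and every $\beta$ that was left open. The formula extends to all shift-invariant families of sets, and in particular to non-uniform hypergraphs.
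\end{abstract}

\section{Introduction}\label{sec:intro}
The bandwidth $B(G)$ of a graph $G$ is the least integer $B$ for which the vertices can be arranged in a row with adjacent vertices at most $B$ places apart. It has its origin in computations with sparse matrices and in coding, see the survey \cite{CCDG}. Computing it is NP-hard \cite{Pap}, and formulas exist only for special graphs, among them complete bipartite graphs \cite{Chv}, hypercubes \cite{Har} and grids \cite{Chva}.

This paper deals with the graphs $\G$ of Engel and Hanisch \cite{EH}. Call $\max(X)-\min(X)$ the \emph{span} of a finite nonempty set $X$ of integers. The vertices of $\G$ are the $k$-subsets of $\{0,\dots,n\}$ of span at most $b$, and two of them are adjacent if their union has span at most $b$. For $b=k-1$ there are no edges, so we assume $2\le k\le b\le n$.

In \cite[Theorem 1]{EH} the bandwidth is determined for $b\ge\frac{n+k-1}{2}$. For fixed $k$ it is also shown there that the bandwidth is asymptotic to $k\binom bk$ if $b=o(n)$, and eventually equal to $k\binom bk$ if $b=o(n^{1/(k+1)})$. For $b\sim\beta n$ with $\beta\in(0,\frac12]$, write $1=Q\beta+\rho$ with an integer $Q\ge2$ and $0\le\rho<\beta$, and put
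\begin{equation}\label{eq:c}
\begin{aligned}
c_1&=\frac{\beta^k}{k!}\left(k-\frac{k-1}{Q}\right),\\
c_2&=\frac{\beta^{k-1}}{(Q+1)k!}\bigl(k-(k-1)\beta\bigr),\\
c_3&=\frac{(\beta-\rho)^k}{(Q+1)k!}\,Q^{k-1}.
\end{aligned}
\end{equation}
By \cite[Theorem 2]{EH}, we have $B(\G)\sim c_1n^k$ if $\beta\ge\frac{Q}{Q^2+Q-1}$, and
\begin{equation}\label{eq:old}
\max\left\{c_1,\;c_2+\frac{c_3}{Q^{k-1}}\right\}n^k\lesssim B(\G)\lesssim(c_2+c_3)n^k
\end{equation}
if $\frac1{Q+1}<\beta<\frac{Q}{Q^2+Q-1}$. Engel and Hanisch conjectured that the upper bound in \eqref{eq:old} is the true asymptotic value, see also \cite[Problem 1]{EH}. We know of no later improvement of these results.

After fixing the notation in Section \ref{sec:not} and collecting some basic properties in Section \ref{sec:basic}, we prove matching lower and upper bounds in Sections \ref{sec:lower} and \ref{sec:upper}. They are evaluated for $\G$ in Section \ref{sec:exact}, which gives our main result:

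\begin{theorem}\label{thm1}
Let $2\le k\le b\le n$, and write $n-k+1=q(b-k+1)+r$ with integers $q\ge1$ and $0\le r<b-k+1$.
\begin{enumerate}[label=\alph*)]
\item We have $B(\G)=\max\{\lceil T_1\rceil,\lceil T_2\rceil\}$, where
\begin{align*}
T_1&=\frac{(q-1)k\binom bk+\binom{b+1}{k}-1}{q},\\
T_2&=\frac{(n+1)\binom b{k-1}-(k-1)\binom{b+1}k+\binom{b+1-r}{k}-2}{q+1}.
\end{align*}
\item The equality $B(\G)=k\binom bk$ holds if and only if
\[
n\ge(b-k+1)\left(k\binom bk-\binom{b+1}k+2\right)+k-1.
\]
\end{enumerate}
\end{theorem}

For fixed $k$ and $b\to\infty$, the threshold in b) is asymptotic to $\frac{k-1}{k!}b^{k+1}$, so the exponent $\frac1{k+1}$ in \cite{EH} is best possible. In Section \ref{sec:asym} we settle the case of linear growth:

\begin{theorem}\label{thm2}
Let $k\ge2$ and $\beta\in(0,\frac12]$ be fixed, let $b\sim\beta n$ as $n\to\infty$, and let $c=\max\{c_1,\,c_2+c_3/Q^{k-1}\}$.
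\begin{enumerate}[label=\alph*)]
\item We have $B(\G)\sim cn^k$.
\item Let $\beta^*=1/(Q+1-x^*)$, where $x^*$ is the unique solution of $kx-x^k=\frac{k-1}{Q}$ in $(0,1)$. Then $\frac1{Q+1}<\beta^*<\frac{Q}{Q^2+Q-1}$, and $c=c_1$ if and only if $\beta\ge\beta^*$.
\item If $\frac1{Q+1}<\beta<\frac{Q}{Q^2+Q-1}$, then $c<c_2+c_3$.
\end{enumerate}
\end{theorem}

Thus the lower bound in \eqref{eq:old} is sharp, and the conjecture is false throughout the range that was open. For example, if $k=2$ and $\beta=\frac7{20}$, then $c=\frac{232}{2400}$ and $c_2+c_3=\frac{233}{2400}$.

Our proof does not need the sets to have equal size. We call a nonempty family $\F$ of finite nonempty subsets of $\Z$ \emph{$b$-admissible} if all its members have span at most $b$ and if it is shift-invariant, i.e., $X+i\in\F$ for all $X\in\F$ and $i\in\Z$. Let $\GF$ be the graph on the members of $\F$ contained in $\{0,\dots,n\}$, with adjacency defined as in $\G$. Theorem \ref{thm1} will be deduced from the following more general statement:

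\begin{theorem}\label{thm3}
Let $\F$ be $b$-admissible, let $\sigma$ be the smallest span of a member of $\F$, and let $v(\ell)$ be the number of members contained in $\{0,\dots,\ell\}$. Let $\sigma<b\le n$, and write $n-\sigma=q(b-\sigma)+r$ with integers $q\ge1$ and $0\le r<b-\sigma$. Then $B(\GF)+1$ is the larger of the two numbers
\[
\left\lceil\frac{v(n-r)+(q-1)v(\sigma)}{q}\right\rceil
\quad\text{and}\quad
\left\lceil\frac{v(n)+v(b-r)+(q-1)v(\sigma)}{q+1}\right\rceil.
\]
\end{theorem}

In the excluded case $\sigma=b$, the graph is a disjoint union of complete graphs on $v(b)$ vertices and has bandwidth $v(b)-1$.

The lower bound is an exact and more general version of two arguments used in \cite{EH}: Chv\'atal's diameter bound \cite{Chv}, and its refinement by Engel and Hanisch in which one clique is counted twice. The main new step is the upper bound. It starts from the observation that $\GF$ is an interval graph. For interval graphs the bandwidth can be computed in polynomial time \cite{KV,MRS}, and it is attained by a linear extension of the interval order \cite{FTT}. The latter fact suggested our approach, although neither is used in the proofs. Instead of prescribing an ordering, we reserve an interval of labels for each clique of the interval representation and obtain the numbering from Hall's theorem \cite{Hall}. Intervals of permitted labels and Hall's theorem have been used before in bandwidth algorithms, see e.g.\ \cite{CKPW} and \cite{Var}, respectively. Here the convexity of $v$ allows us to write down optimal intervals explicitly.

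\section{Notation and motivation}\label{sec:not}
For $i,j\in\Z$ let $[i,j]=\{z\in\Z: i\le z\le j\}$. As in \cite{EH}, we write $\ul X=\min(X)$ and $\ol X=\max(X)$. A \emph{proper numbering} of a graph $G=(V,E)$ is a bijection $f:V\to[1,|V|]$. We denote by $B_f(G)$ the largest value of $|f(X)-f(Y)|$ over all edges $\{X,Y\}$, so that $B(G)=\min_fB_f(G)$. A \emph{clique} is a set of pairwise adjacent vertices.

In Sections \ref{sec:basic} to \ref{sec:upper} we keep the assumptions and the notation of Theorem \ref{thm3}. We put
\[
d=b-\sigma\ge1\qquad\text{and}\qquad m=n-b=(q-1)d+r.
\]
Further, let $\F[i,j]=\{X\in\F:X\subseteq[i,j]\}$. The vertex set of $\GF$ is $V=\F[0,n]$. By shift-invariance, $|\F[i,j]|=v(j-i)$. The function $v$ is nondecreasing, and $v(\sigma)\ge1$.

The graphs come from a reduction of the weak edge clique covering problem to the vertex clique covering problem \cite[Section 2]{EH}. A \emph{weak clique} of a hypergraph $H$ is a set of vertices any two of which lie in a common edge. The \emph{weak edge clique graph} $\tilde G_H$ has the edges of $H$ as its vertices, two of them being adjacent if some weak clique contains both.

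Suppose that $H$ has $n+1$ vertices and bandwidth at most $b$, where $b\le n$. This means that its vertex set can be identified with $[0,n]$ so that all edges have span at most $b$. Suppose also that the sizes of the edges belong to a set $\Lambda\subseteq[1,b+1]$ with $\max(\Lambda)\ge2$, and let $\F$ consist of all subsets of $\Z$ with size in $\Lambda$ and span at most $b$. Every weak clique has span at most $b$, so $\tilde G_H$ is a subgraph of $\GF$. If the edge set of $H$ is all of $\F[0,n]$, then every interval $[t,t+b]\subseteq[0,n]$ is a weak clique, and $\tilde G_H=\GF$. Hence Theorem \ref{thm3} gives the largest bandwidth that the reduction can produce from such hypergraphs. The graph $\G$ corresponds to $\Lambda=\{k\}$.

\section{Some basic properties}\label{sec:basic}
For $t\in[0,m]$ let $K_t=\F[t,t+b]$, and for $X\in V$ let
\[
L(X)=\max\{0,\ol X-b\},\qquad R(X)=\min\{m,\ul X\}.
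\]
The first lemma shows that $\GF$ is the intersection graph of the intervals $[L(X),R(X)]$.

\begin{lem}\label{lem:int}
Let $X,Y\in V$ be distinct and let $s,t\in[0,m]$.
\begin{enumerate}[label=\alph*)]
\item We have $X\in\F[s,t+b]$ iff $s\le R(X)$ and $L(X)\le t$. In particular, $X\in K_t$ iff $L(X)\le t\le R(X)$.
\item We have $0\le R(X)-L(X)\le d$.
\item The vertices $X$ and $Y$ are adjacent iff one of the sets $K_0,\dots,K_m$ contains both.
\item We have $|K_s\cap K_t|=v(b-|s-t|)$ if $|s-t|\le d$.
\end{enumerate}
\end{lem}
\begin{proof}
a) Since $s\le m$ and $t\ge0$, the two inequalities are equivalent to $s\le\ul X$ and $\ol X\le t+b$.

b) Each of the numbers $0$ and $\ol X-b$ is at most $m$ and at most $\ul X$, so $L(X)\le R(X)$. Moreover, $R(X)-L(X)\le\ul X-\ol X+b\le b-\sigma=d$.

c) A subset of $[t,t+b]$ has span at most $b$. Conversely, if $Z=X\cup Y$ has span at most $b$, then $Z\subseteq[t,t+b]$ for $t=\min\{m,\ul Z\}$.

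d) For $s\le t$ we have $K_s\cap K_t=\F[t,s+b]$.
\end{proof}

Next we measure how far $v$ is from being linear. Let $M=v(b)-v(b-1)$, and define the integers $g(0),\dots,g(d)$ and $\Delta$ by
\begin{equation}\label{eq:g}
v(b-j)=v(b)-jM+g(j),\qquad \Delta=g(d).
\end{equation}

\begin{lem}\label{lem:conv}
For all $j\ge0$ we have
\begin{equation}\label{eq:lin}
v(b+j)=v(b)+jM.
\end{equation}
Moreover, $g(0)=0$, and the differences $g(j)-g(j-1)$, $j\in[1,d]$, lie in $[0,M]$ and are nondecreasing in $j$. In particular, $g$ is nondecreasing and convex.
\end{lem}
\begin{proof}
For $\ell\ge1$ let $a(\ell)=v(\ell)-v(\ell-1)=|\F[0,\ell]\setminus\F[1,\ell]|$. This is the number of $X\in\F$ with $\ul X=0$ and $\ol X\le\ell$. So $a$ is nonnegative and nondecreasing, and $a(\ell)=a(b)=M$ for $\ell\ge b$. This gives \eqref{eq:lin}. The assertions on $g$ follow from \eqref{eq:g} and $g(j)-g(j-1)=M-a(b-j+1)$.
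\end{proof}

Finally, let
\begin{equation}\label{eq:lambda}
\lambda=\max\left\{\left\lceil\frac{(q-1)\Delta}{q}\right\rceil,\left\lceil\frac{(q-1)\Delta+g(r)}{q+1}\right\rceil\right\}.
\end{equation}

\begin{lem}\label{lem:lambda}
We have $0\le\lambda\le\Delta$, and the larger of the two numbers in Theorem \ref{thm3} equals $v(b)+\lambda$.
\end{lem}
\begin{proof}
The first assertion holds because $0\le g(r)\le\Delta$ and $\Delta$ is an integer. Since $n=b+(q-1)d+r$ and $\sigma=b-d$, equations \eqref{eq:g} and \eqref{eq:lin} give
\begin{align*}
v(n-r)+(q-1)v(\sigma)&=qv(b)+(q-1)\Delta,\\
v(n)+v(b-r)+(q-1)v(\sigma)&=(q+1)v(b)+(q-1)\Delta+g(r),
\end{align*}
which proves the second assertion.
\end{proof}

\section{Proof of the lower bound for the bandwidth in Theorem \ref{thm3}}\label{sec:lower}
We connect the first and the last vertex of a subgraph by a chain of cliques. The overlap of two consecutive cliques is then counted twice.

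\begin{lem}\label{lem:chain}
Let $h\ge0$, and let $j_1,\dots,j_h\in[0,d]$ have sum $j\le m$. Then
\[
(h+1)\bigl(B(\GF)+1\bigr)\ge v(b+j)+\sum_{i=1}^hv(b-j_i).
\]
\end{lem}
\begin{proof}
Let $f$ be any proper numbering of $\GF$. Let $X$ and $Y$ be the vertices of $U=\F[0,b+j]$ with the smallest and the largest label, respectively. Both $L(X)$ and $L(Y)$ lie in $[0,j]$, so they differ by at most $j_1+\dots+j_h$. Hence there are $t_0,\dots,t_h\in[0,j]$ with
\[
t_0=L(X),\qquad t_h=L(Y),\qquad |t_i-t_{i-1}|\le j_i\ \text{ for } i\in[1,h].
\]
Let $C_i=K_{t_{i-1}}\cap K_{t_i}$ for $i\in[1,h]$. By Lemma \ref{lem:int} we have $X\in K_{t_0}$, $Y\in K_{t_h}$ and
\[
|C_i|\ge v(b-j_i)\ge v(\sigma)\ge1.
\]
Let $\alpha_i$ be the smallest and $\omega_i$ the largest label in $C_i$, and put $\alpha_0=f(X)$ and $\omega_{h+1}=f(Y)$. For each $i\in[0,h]$, both $\alpha_i$ and $\omega_{i+1}$ are labels of vertices in the clique $K_{t_i}$. Thus $\omega_{i+1}-\alpha_i\le B_f(\GF)$, and
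\begin{align*}
(h+1)\bigl(B_f(\GF)+1\bigr)&\ge\sum_{i=0}^h(\omega_{i+1}-\alpha_i+1)\\
&=\bigl(f(Y)-f(X)+1\bigr)+\sum_{i=1}^h(\omega_i-\alpha_i+1)\\
&\ge|U|+\sum_{i=1}^h|C_i|.
\end{align*}
Since $|U|=v(b+j)$, the assertion follows.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $B(\GF)+1\ge v(b)+\lambda$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:chain} first with $h=q-1$ and $j_1=\dots=j_{q-1}=d$, so that $b+j=n-r$. Then apply it with $h=q$ and the additional term $j_q=r$, so that $b+j=n$. It follows that $B(\GF)+1$ is at least each of the two numbers in Theorem \ref{thm3}. Now use Lemma \ref{lem:lambda}.
\end{proof}

\section{Proof of the upper bound for the bandwidth in Theorem \ref{thm3}}\label{sec:upper}
We want to place each clique $K_t$ into an interval $[p_t+1,p_t+W]$ of $W$ labels. The next lemma gives a sufficient condition on the offsets $p_t$. Its proof uses Hall's theorem \cite{Hall}: a finite family of finite sets $J(X)$, $X\in V$, has distinct representatives if $|\bigcup_{X\in S}J(X)|\ge|S|$ for all $S\subseteq V$.

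\begin{lem}\label{lem:hall}
Let $W$ and $p_0\le p_1\le\dots\le p_m$ be integers such that
\begin{equation}\label{eq:cond}
p_t-p_s+W\ge v(b+t-s)\quad\text{for all } s,t\in[0,m] \text{ with } s-t\le d.
\end{equation}
Then $B(\GF)\le W-1$.
\end{lem}
\begin{proof}
For $X\in V$ let
\[
J(X)=[\,p_{R(X)}+1,\;p_{L(X)}+W\,].
\]
By Lemma \ref{lem:int} b) we may apply \eqref{eq:cond} with $s=R(X)$ and $t=L(X)$. This gives $p_{L(X)}-p_{R(X)}+W\ge v(b-d)\ge1$, so $J(X)$ is not empty.

We check Hall's condition for a nonempty set $S\subseteq V$. The union $I=\bigcup_{X\in S}J(X)$ splits into maximal intervals of consecutive integers, and each $J(X)$ with $X\in S$ lies in exactly one of them. Splitting $S$ accordingly, we may assume that $I$ is a single interval. Let
\[
s=\min_{X\in S}R(X),\qquad t=\max_{X\in S}L(X).
\]
Since the offsets are nondecreasing, $I=[p_s+1,p_t+W]$. For any $X\in S$ we have $s-t\le R(X)-L(X)\le d$. Furthermore, $S\subseteq\F[s,t+b]$ by Lemma \ref{lem:int} a). Hence \eqref{eq:cond} yields
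\[
|S|\le v(b+t-s)\le p_t-p_s+W=|I|.
\]

Consequently there is an injection $f:V\to\Z$ with $f(X)\in J(X)$ for all $X$. If $X\in K_t$, then $L(X)\le t\le R(X)$ and therefore $J(X)\subseteq[p_t+1,p_t+W]$. By Lemma \ref{lem:int} c), the values of $f$ at adjacent vertices differ by at most $W-1$. Replacing each value by its rank in $f(V)$ increases no difference and gives a proper numbering.
\end{proof}

For $s\le t$, condition \eqref{eq:cond} says that the offsets must not grow too slowly. For $s>t$, it says that they must not grow too fast over $d$ or fewer steps. We meet both requirements with increments that are periodic with period $d$.

\begin{lem}\label{lem:offsets}
For $W=v(b)+\lambda$ there are integers $p_0\le\dots\le p_m$ that satisfy \eqref{eq:cond}.
\end{lem}
\begin{proof}
For $j\in[0,d]$ let
\[
\varphi(j)=\max\{0,\,g(j)-\lambda\}.
\]
Since $0\le\lambda\le\Delta$, we have $\varphi(0)=0$ and $\varphi(d)=\Delta-\lambda$. Let $\delta_j=\varphi(j)-\varphi(j-1)$ for $j\in[1,d]$. By Lemma \ref{lem:conv} we have $0\le\delta_j\le g(j)-g(j-1)\le M$, and $\varphi$ is convex as the maximum of two convex functions. Thus
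\begin{equation}\label{eq:delta}
0\le\delta_1\le\delta_2\le\dots\le\delta_d\le M.
\end{equation}
We extend this sequence by $\delta_{j+d}=\delta_j$ and define, for $t\in[0,m]$,
\[
\psi(t)=\delta_1+\dots+\delta_t,\qquad p_t=tM-\psi(t).
\]
By \eqref{eq:delta}, both $\psi(t)$ and $p_t$ are nondecreasing in $t$. It remains to verify \eqref{eq:cond}.

\medskip
{\bf Case 1.} $s\le t$. By \eqref{eq:lin},
\[
p_t-p_s+W-v(b+t-s)=\lambda-\bigl(\psi(t)-\psi(s)\bigr)\ge\lambda-\psi(m).
\]
Since $m=(q-1)d+r$, we have $\psi(m)=(q-1)(\Delta-\lambda)+\max\{0,g(r)-\lambda\}$. Therefore
\[
\lambda-\psi(m)=\min\bigl\{q\lambda-(q-1)\Delta,\ (q+1)\lambda-(q-1)\Delta-g(r)\bigr\},
\]
and this is nonnegative by \eqref{eq:lambda}.

\medskip
{\bf Case 2.} $s=t+j$ with $j\in[1,d]$. By \eqref{eq:g},
\[
p_t-p_s+W-v(b-j)=\delta_{t+1}+\dots+\delta_{t+j}-\bigl(g(j)-\lambda\bigr).
\]
The indices $t+1,\dots,t+j$ are pairwise distinct modulo $d$. So \eqref{eq:delta} implies
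\[
\delta_{t+1}+\dots+\delta_{t+j}\ge\delta_1+\dots+\delta_j=\varphi(j)\ge g(j)-\lambda,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemmas \ref{lem:hall} and \ref{lem:offsets} give $B(\GF)+1\le v(b)+\lambda$. Together with Corollary \ref{cor:lower} we obtain
\begin{equation}\label{eq:main}
B(\GF)=v(b)+\lambda-1,
\end{equation}
which is the assertion by Lemma \ref{lem:lambda}.
\end{proof}

As the sets $J(X)$ are intervals, an optimal numbering can be constructed by Glover's greedy rule \cite{Glo}. One runs through the labels in increasing order and gives each label, if possible, to an unlabelled vertex $X$ whose interval $J(X)$ contains it and ends as early as possible.

For example, for $G_{9,2,4}$ we have $d=3$, $q=r=2$, $M=4$, $\Delta=3$, $\lambda=2$, $W=12$ and $(p_0,\dots,p_5)=(0,4,8,11,15,19)$. Writing $ij$ for $\{i,j\}$, we obtain the ordering
\begin{gather*}
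01,02,03,04,12,13,14,15,23,24,25,34,35,26,36,\\
45,46,37,47,56,57,67,48,58,68,78,59,69,79,89,
\end{gather*}
which has the optimal bandwidth $11$.

\section{Bandwidth for all $n$, $k$ and $b$}\label{sec:exact}
Now let $\F$ be the family of all $k$-subsets of $\Z$ of span at most $b$, so that $\GF=\G$. Then $\sigma=k-1$, $d=b-k+1$ and $v(\ell)=\binom{\ell+1}k$ for $\ell\in[0,b]$. In particular,
\begin{equation}\label{eq:unif}
v(\sigma)=1,\quad M=\binom b{k-1},\quad dM=k\binom bk,\quad \Delta=k\binom bk-\binom{b+1}k+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1} a)]
Since $v(\sigma)=1$, Theorem \ref{thm3} becomes
\[
B(\G)=\max\left\{\left\lceil\frac{v(n-r)-1}{q}\right\rceil,\left\lceil\frac{v(n)+v(b-r)-2}{q+1}\right\rceil\right\}.
\]
Here $v(b-r)=\binom{b+1-r}k$. From \eqref{eq:lin}, \eqref{eq:unif} and $(b+1)\binom b{k-1}=k\binom{b+1}k$ we get
\begin{align*}
v(n-r)&=\binom{b+1}k+(q-1)k\binom bk,\\
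v(n)&=\binom{b+1}k+(n-b)\binom b{k-1}=(n+1)\binom b{k-1}-(k-1)\binom{b+1}k.
\end{align*}
So the two fractions are $T_1$ and $T_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} b)]
By \eqref{eq:main} and \eqref{eq:unif} we have $B(\G)=k\binom bk-(\Delta-\lambda)$. The stated condition on $n$ reads $n-k+1\ge(\Delta+1)d$, i.e., $q>\Delta$. So we have to show that $\lambda=\Delta$ iff $q>\Delta$.

If $q>\Delta$, then $(q-1)\Delta/q>\Delta-1$, and hence $\lambda=\Delta$. Now let $q\le\Delta$. Then $\Delta\ge1$ and $(q-1)\Delta\le q(\Delta-1)$. The convexity of $g$ gives $g(r)\le\frac rd\Delta<\Delta$, so that also $(q-1)\Delta+g(r)\le(q+1)(\Delta-1)$. By \eqref{eq:lambda} it follows that $\lambda\le\Delta-1$.
\end{proof}

Non-uniform families are evaluated in the same way. We record the case in which the sizes of the edges are not restricted at all.

\begin{corollary}
Let $1\le b\le n$, and write $n=qb+r$ with integers $q$ and $0\le r<b$. The maximum of $B(\tilde G_H)$ over all hypergraphs $H$ with $n+1$ vertices, nonempty edges and bandwidth at most $b$ is
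\[
\max\left\{\left\lceil\frac{(n-r-b+2)2^b-2}{q}\right\rceil,\left\lceil\frac{(n-b+2)2^b+2^{b-r+1}-4}{q+1}\right\rceil\right\}.
\]
\end{corollary}
\begin{proof}
Take $\Lambda=[1,b+1]$ in Section \ref{sec:not}. Then $\sigma=0$, $v(\ell)=2^{\ell+1}-1$ for $\ell\in[0,b]$, and $v(\ell)=(\ell-b+2)2^b-1$ for $\ell\ge b$ by \eqref{eq:lin}. Insert these values into Theorem \ref{thm3}.
\end{proof}

\section{Asymptotic bandwidth for $b\sim\beta n$}\label{sec:asym}
We first compare the constants in \eqref{eq:c}. Let
\[
x=1-\frac\rho\beta\in(0,1],\qquad\kappa=\frac{\beta^k}{Q(Q+1)k!}.
\]
Then $1/\beta=Q+1-x$. In particular, $\beta<\frac Q{Q^2+Q-1}$ iff $x<\frac1Q$.

\begin{lem}\label{lem:comp}
We have
\begin{align}
c_2+\frac{c_3}{Q^{k-1}}-c_1&=\kappa\bigl(k-1-Q(kx-x^k)\bigr),\label{eq:comp1}\\
c_2+c_3-c_1&=\kappa\bigl((Qx)^k-1-k(Qx-1)\bigr).\label{eq:comp2}
\end{align}
\end{lem}
\begin{proof}
Substitution in \eqref{eq:c} gives $c_1=\kappa(Q+1)(kQ-k+1)$, $c_2=\kappa Q(kQ+1-kx)$ and $c_3=\kappa(Qx)^k$. Hence $c_2-c_1=\kappa(k-1-kQx)$, and both identities follow.
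\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
a) Let $q$, $r$, $T_1$ and $T_2$ be as in Theorem \ref{thm1}. We have
\[
q+\frac r{b-k+1}=\frac{n-k+1}{b-k+1}\to\frac1\beta=Q+\frac\rho\beta.
\]
So for large $n$ either $q=Q$, or $\rho=0$ and $q=Q-1$. It suffices to treat the two corresponding subsequences separately.

\medskip
{\bf Case 1.} $q=Q$. Then $r/n\to\rho$, and thus
\begin{align*}
\frac{T_1}{n^k}&\to\frac{\beta^k}{k!}\cdot\frac{(Q-1)k+1}{Q}=c_1,\\
\frac{T_2}{n^k}&\to\frac{k\beta^{k-1}-(k-1)\beta^k+(\beta-\rho)^k}{(Q+1)k!}=c_2+\frac{c_3}{Q^{k-1}}.
\end{align*}
Hence $B(\G)/n^k\to c$.

\medskip
{\bf Case 2.} $\rho=0$ and $q=Q-1$. Then $\beta=1/Q$ and $r/n\to\beta$, and thus
\[
\frac{T_1}{n^k}\to\frac{\beta^k}{k!}\left(k-\frac{k-1}{Q-1}\right)<c_1,\qquad
\frac{T_2}{n^k}\to\frac{k\beta^{k-1}-(k-1)\beta^k}{Q\,k!}=c_1.
\]
Since $x=1$, the right-hand side of \eqref{eq:comp1} is negative, so $c=c_1$. Again $B(\G)/n^k\to c$.

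\medskip
b) The function $y\mapsto ky-y^k$ is strictly increasing on the real unit interval. Its value at $0$ is $0$, and its value at $1/Q$ is $k/Q-Q^{-k}>(k-1)/Q$. Hence $x^*$ exists, is unique and satisfies $0<x^*<1/Q$, which gives the bounds on $\beta^*$. By \eqref{eq:comp1} we have $c=c_1$ iff $x\ge x^*$, i.e., iff $\beta\ge\beta^*$.

\medskip
c) Here $0<Qx<1$. By Bernoulli's inequality, which is strict in this case, the right-hand side of \eqref{eq:comp2} is positive. So $c_1<c_2+c_3$. Moreover, $c_2+c_3/Q^{k-1}<c_2+c_3$ because $c_3>0$, $Q\ge2$ and $k\ge2$.
\end{proof}

\section{Open problems}
Lemma \ref{lem:hall} depends on the linear arrangement of the cliques $K_t$. This arrangement is lost in the following two variants. The second one is close to the application to planar electrode arrays described in \cite{EH}.

\begin{prob}
Determine the bandwidth of the cyclic analogue of $\G$, in which the intervals $[t,t+b]$ are replaced by the arcs of $b+1$ consecutive points on a cycle of length $n+1$.
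\end{prob}

\begin{prob}
Determine, at least asymptotically, the bandwidth of the two-dimensional analogue of $\G$, in which the intervals $[t,t+b]$ are replaced by the squares $[s,s+b]\times[t,t+b]$ in $[0,n]^2$.
\end{prob}

\end{document}
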